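\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sdim}{s-dim}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}

\title[Parametrizability of attractors: a short proof]{A short proof of the parametrizability of infinitely generated attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Shaw and Vellis gives conditions under which the attractor of an infinite iterated function system is a continuous, or a H\"older continuous, image of the unit interval. We give a short elementary proof that treats both cases at once. We also show that the theorem fails at the critical exponent.
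\end{abstract}

\maketitle

\section{Introduction}

Many classical fractals are unions of finitely many contracted copies of themselves. They are the attractors of \emph{iterated function systems} (IFS) in the sense of Hutchinson \cite{Hutchinson}, and when they are connected they can be traced by a \emph{curve}, that is, by a continuous map of $[0,1]$. This was proved by Hata \cite{Hata}. Badger and Vellis \cite{BV} showed that the curve can be made $\frac1\alpha$-H\"older for every $\alpha$ above the similarity dimension. For Euclidean similarities with the open set condition, Remes \cite{Remes} had reached the similarity dimension itself.

An \emph{infinite iterated function system} (IIFS), as studied by Mauldin and Urba\'nski \cite{MU}, is a family $\F=\{\phi_i\}_{i\in\N}$ of self-maps of a compact metric space $(X,d)$ whose Lipschitz constants $\Lip(\phi_i)$ lie in $(0,1)$. The maps need not be injective. The \emph{attractor} of $\F$ is the set
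\begin{equation}\label{eq:attractor}
K=\bigcup_{(i_n)\in\N^{\N}}\ \bigcap_{n=1}^{\infty}\phi_{i_1}\circ\cdots\circ\phi_{i_n}(X),
\end{equation}
and its \emph{similarity dimension} is
\[
\sdim(\F)=\inf\{t\geq0:\psi_\F(t)\leq1\},\qquad\text{where}\quad \psi_\F(t)=\sum_{i\in\N}\Lip(\phi_i)^t .
\]

Shaw and Vellis showed by examples that the theorems of Hata and of Badger and Vellis do not extend to infinite systems. Their main result \cite[Theorem 1.2]{SV} recovers both conclusions when a single curve visits all the pieces $\phi_i(K)$. It has recently been applied to continued fraction limit sets by Chousionis and Urba\'nski \cite{CU}. Our aim is to give it a simpler proof.

\begin{theorem}[Shaw--Vellis]\label{thm:main}
Suppose that the IIFS $\F=\{\phi_i\}_{i\in\N}$ has a compact attractor $K$, that $\Lip(\phi_i)\to0$, and that some curve $\gamma:[0,1]\to K$ meets every set $\phi_i(K)$.
\begin{enumerate}
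\item There is a continuous surjection $[0,1]\to K$.
\item If $\gamma$ is $\frac1s$-H\"older with $s\geq1$, then there is a $\frac1\alpha$-H\"older surjection $[0,1]\to K$ whenever $\alpha\geq s$ and $\psi_\F(\alpha)<1$. In particular, there is one for every $\alpha>\max\{s,\sdim(\F)\}$.
\end{enumerate}
\end{theorem}

Part (2) is stated in \cite{SV} for $\alpha>\max\{s,\sdim(\F)\}$. The slightly larger range above is implicit in the argument given there.

That argument, the only earlier one we know, approximates the parametrization by curves that fill more and more of $K$. The obstacle is that the small curve $\phi_i\circ\gamma$ need not touch $\gamma$. So a separate limit construction is first carried out, to join any two points of $K$ by a controlled path. A second construction then threads these paths through nested families of intervals, and each of the two needs its own H\"older estimate. The quantitative Hahn--Mazurkiewicz theorem of \cite{BMNS} does not replace this work, because it loses a factor of $2$ in the exponent.

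We use instead approximations that are \emph{surjective at every stage and continuous only in the limit}. If $f:\R\to K$ is any periodic surjection, then $\phi_i\circ f$ automatically passes through a point of $\gamma$, so it can be inserted into $\gamma$ with no connecting path. Doing this for all $i$ gives a new periodic surjection with smaller jumps. We repeat the step and extract a limit. The proof consists of one induction and one estimate with two cases, and it relies on no other parametrization theorem.

Several ingredients are borrowed. The idea of stopping $\gamma$ in $\phi_i(K)$, for a time comparable to $\Lip(\phi_i)^\alpha$, comes from \cite{SV}. Lemma \ref{lem:pause} is a version of \cite[Lemma 2.3]{SV}, with an explicit formula in place of the Hahn--Mazurkiewicz theorem and the parametrization of continua of finite length. Iterating an operator on maps of the interval goes back to Hutchinson \cite{Hutchinson}, for pieces chained end to end; see \cite{Secelean} for countable systems. Discontinuous approximations with shrinking jumps appear in Kigami's proof that connected IFS attractors are arcwise connected \cite[\S1.6]{Kigami}. Splicing one closed tour into another is the classical way to build Euler circuits.

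Shaw and Vellis asked whether $\alpha=\max\{s,\sdim(\F)\}$ is always admissible. As a complement we show that it is not, so the condition $\psi_\F(\alpha)<1$ cannot be relaxed to $\psi_\F(\alpha)\leq1$. We do not settle the corresponding question for finite systems.

\begin{theorem}\label{thm:example}
There is an IIFS $\F$ of similarities of $[0,1]^2$ that satisfies the hypotheses of Theorem \ref{thm:main} with a Lipschitz curve $\gamma$, such that $\alpha=\sdim(\F)$ lies in $(1,2)$ and no $\frac1\alpha$-H\"older curve has the attractor as its image.
\end{theorem}

Section \ref{sec:param} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:ex}, which is independent of it, proves Theorem \ref{thm:example}.

\subsection{Symbolic notation}
We write $\N^*$ for the set of finite words over $\N$, including the empty word. Given numbers $(c_i)_{i\in\N}$ and a word $w=i_1\cdots i_n$, we put $c_w=c_{i_1}\cdots c_{i_n}$, the empty product being $1$. We abbreviate $L_i=\Lip(\phi_i)$ and use the convention $\sup\emptyset=0$. A \emph{loop} is a map $\R\to K$ of period $1$. Loops are \emph{not} assumed to be continuous.

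\section{Parametrizations of IIFS attractors}\label{sec:param}

Let $\F$, $K$ and $\gamma$ be as in Theorem \ref{thm:main}. Since $L_i\to0$, the number $L=\max_iL_i$ exists and is less than $1$. Hence each intersection in \eqref{eq:attractor} is the single point $\lim_n\phi_{i_1}\circ\cdots\circ\phi_{i_n}(x)$, for any $x\in X$, and the continuity of the maps $\phi_i$ gives
\begin{equation}\label{eq:invariance}
K=\bigcup_{i\in\N}\phi_i(K).
\end{equation}
If $\alpha>\sdim(\F)$, then $\psi_\F(t)\leq1$ for some $t<\alpha$, so $\psi_\F(\alpha)\leq L^{\alpha-t}<1$. This accounts for the last sentence of the theorem.

We make two normalizations. First, we scale the metric so that $\diam K\leq1$; then $\diam\phi_i(K)\leq L_i$. Second, we replace $\gamma$ by the continuous loop $t\mapsto\gamma(2\dist(t,\Z))$, which has the same image. In part (2) the original curve is $\frac1\alpha$-H\"older, because $\alpha\geq s$, and so is this loop.

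The two parts of the theorem differ only in a choice of weights. Put
\[
\ell_i=3^{-i}\quad\text{in part (1)},\qquad\qquad \ell_i=L_i^{\alpha}\quad\text{in part (2)}.
\]
In both cases $\sum_{i\geq1}\ell_i<1$, so there is $\eta>0$ with
\begin{equation}\label{eq:eta}
\eta+\sum_{i\in\N}(1+2\eta)\ell_i=1 .
\end{equation}
This equation divides up one period. We shall spend time $\eta$ moving along $\gamma$ and time $\ell_i$ touring $\phi_i(K)$, and we shall rest for time $\eta\ell_i$ before and after that tour.

\subsection{A loop with pauses}
We begin by making room in $\gamma$ for the tours.

\begin{lemma}\label{lem:pause}
There are closed intervals $I_i\subset[0,1]$ of lengths $(1+2\eta)\ell_i$, with disjoint interiors, and a Lipschitz map $h:\R\to\R$, such that $\Gamma=\gamma\circ h$ is a loop that takes a constant value $p_i\in\phi_i(K)$ on each $I_i$.
\end{lemma}

\begin{proof}
Choose $t_i\in[0,1]$ with $p_i:=\gamma(t_i)\in\phi_i(K)$. Write $j\prec i$ if $t_j<t_i$, or if $t_j=t_i$ and $j<i$. Let $I_i$ be the closed interval of length $(1+2\eta)\ell_i$ with left endpoint
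\[
\eta t_i+\sum_{j\prec i}(1+2\eta)\ell_j .
\]
Then $I_i\subset[0,1]$ by \eqref{eq:eta}, and $\max I_j\leq\min I_i$ whenever $j\prec i$. Let $E=\R\setminus\bigcup_i(I_i+\Z)$. The set $E\cap[0,1]$ has measure $\eta$, and its part to the left of $I_i$ has measure $\eta t_i$. Therefore the Lipschitz function $h(x)=\eta^{-1}\int_0^x\mathbf 1_E$ satisfies $h(x+1)=h(x)+1$ and equals $t_i$ on $I_i$.
\end{proof}

Next we write down the modulus of continuity that the parametrization will have. For $\delta\geq0$ let
\begin{align*}
\omega_0(\delta)&=\sup\{d(\Gamma(x),\Gamma(y)):|x-y|\leq\delta\}+2\sup\{L_i:\eta\ell_i\leq\delta\},\\
\omega(\delta)&=\sup\{L_w\,\omega_0(\delta/\ell_w):w\in\N^*\}.
\end{align*}
Both functions are nondecreasing and bounded by $3$. Directly from the definition,
\begin{equation}\label{eq:omega}
\omega_0(\delta)\leq\omega(\delta)\qquad\text{and}\qquad L_i\,\omega(\delta/\ell_i)\leq\omega(\delta)\quad\text{for all }i\in\N .
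\end{equation}

\begin{lemma}\label{lem:modulus}
We have $\omega(\delta)\to0$ as $\delta\to0$. In part (2) there is a constant $C$ such that $\omega(\delta)\leq C\delta^{1/\alpha}$ for all $\delta\geq0$.
\end{lemma}

\begin{proof}
For each $\epsilon>0$, only finitely many letters $i$ have $L_i>\epsilon$. Together with the uniform continuity of $\Gamma$, this gives $\omega_0(\delta)\to0$. Since $L<1$, it also follows that only finitely many words $w$ have $L_w>\epsilon$. Their terms in the definition of $\omega(\delta)$ tend to $0$ with $\delta$, and all other terms are at most $3\epsilon$. Hence $\omega(\delta)\to0$.

In part (2), $\Gamma$ is $\frac1\alpha$-H\"older, and $\eta\ell_i\leq\delta$ means $L_i\leq(\delta/\eta)^{1/\alpha}$. So $\omega_0(\delta)\leq C\delta^{1/\alpha}$ for some $C$ and all $\delta$. The same bound holds for $\omega$ because $L_w=\ell_w^{1/\alpha}$.
\end{proof}

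\subsection{Surjective loops with small jumps}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:loops}
For every integer $n\geq0$ there is a surjective loop $f_n:\R\to K$ such that
\begin{equation}\label{eq:jumps}
d(f_n(x),f_n(y))\leq\omega(|x-y|)+L^n\qquad\text{for all }x,y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
A compact metric space has at most continuum many points, so some map sends $[0,1)$ onto $K$. Let $f_0$ be its periodic extension. It satisfies \eqref{eq:jumps} because $\diam K\leq1$.

Suppose that $f_n$ is given. Since it is surjective, for each $i$ we can choose $\theta_i\in\R$ with $\phi_i(f_n(\theta_i))=p_i$. Let $J_i$ be the open interval of length $\ell_i$ concentric with $I_i$. Let $u_i:I_i\to[0,1]$ be the continuous function that is $0$ to the left of $J_i$, affine on $J_i$, and $1$ to the right of $J_i$. For $x\in[0,1]$ define
\[
f_{n+1}(x)=
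\begin{cases}
\phi_i\bigl(f_n(\theta_i+u_i(x))\bigr)&\text{if }x\in I_i,\\
\Gamma(x)&\text{if }x\notin\bigcup_iI_i .
\end{cases}
\]
As $f_n$ has period $1$, the first formula gives $p_i=\Gamma(x)$ for $x\in I_i\setminus J_i$. Thus $f_{n+1}$ is well defined and agrees with $\Gamma$ outside $\bigcup_iJ_i$. In particular $f_{n+1}(0)=f_{n+1}(1)$, so $f_{n+1}$ extends to a loop. This loop is surjective by \eqref{eq:invariance}, since $f_{n+1}(I_i)=\phi_i(K)$.

To check the estimate, fix $x,y\in\R$ and put $\delta=|x-y|$.

\emph{Case 1: some interval $I_i+k$, with $k\in\Z$, contains both $x$ and $y$.} By periodicity we may take $k=0$. Since $u_i$ is $\ell_i^{-1}$-Lipschitz, \eqref{eq:jumps} and \eqref{eq:omega} give
\[
d(f_{n+1}(x),f_{n+1}(y))\leq L_i\bigl(\omega(\delta/\ell_i)+L^n\bigr)\leq\omega(\delta)+L^{n+1}.
\]

\emph{Case 2: no such interval contains both.} If $f_{n+1}(x)\neq\Gamma(x)$, then $x\in J_i+k$ for some $i$ and $k$. In that event $y\notin I_i+k$, so $\eta\ell_i\leq\delta$, while $f_{n+1}(x)$ and $\Gamma(x)$ both lie in $\phi_i(K)$. Consequently
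\[
d(f_{n+1}(x),\Gamma(x))\leq\sup\{L_i:\eta\ell_i\leq\delta\}.
\]
The same bound holds at $y$, and the triangle inequality yields
\[
d(f_{n+1}(x),f_{n+1}(y))\leq\omega_0(\delta)\leq\omega(\delta).\qedhere
\]
\end{proof}

The usual Arzel\`a--Ascoli argument now finishes the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K$ is compact, a diagonal subsequence of $(f_n)$ converges at every rational number. Given $\delta>0$, let $S$ be a finite set of rationals that is $\delta$-dense in $[0,1]$. By \eqref{eq:jumps},
\[
\sup_{x\in[0,1]}d(f_n(x),f_m(x))\leq2\omega(\delta)+L^n+L^m+\max_{q\in S}d(f_n(q),f_m(q)).
\]
As $\omega(\delta)\to0$, the subsequence converges uniformly to a map $f:[0,1]\to K$. Passing to the limit in \eqref{eq:jumps} gives
\[
d(f(x),f(y))\leq\omega(|x-y|).
\]
By Lemma \ref{lem:modulus}, $f$ is continuous, and in part (2) it is $\frac1\alpha$-H\"older. Its image is compact, and it is dense in $K$ because $f$ is a uniform limit of surjections. Hence $f([0,1])=K$.
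\end{proof}

\section{An IIFS where the critical exponent is not attained}\label{sec:ex}

The example rests on two known phenomena. A $\frac1\alpha$-H\"older curve has finite $\alpha$-dimensional packing measure, whereas the attractor of an infinite system can have infinite packing measure in its own dimension \cite{MU}. We prove directly what is needed.

Let $Q=[0,1]^2$, let $U$ be its interior, and let $D=\{(t,t):t\in[0,1]\}$. For each $k\geq2$, divide $A_k=[\frac12+2^{-k},\frac12+2^{1-k}]$ into $2^k$ closed intervals of length $4^{-k}$. Together with $[0,\frac12]$, these form a family $\mathcal P$ of intervals that covers $[0,1]$. Let $\F=\{\phi_i\}_{i\in\N}$ consist of the maps
\[
(x,y)\mapsto(a+rx,\,a+ry),\qquad [a,a+r]\in\mathcal P,
\]
and the map $\sigma(x,y)=\frac12(1+x,\,1-y)$. The squares $\phi_i(U)$ are disjoint subsets of $U$, we have $L_i\to0$, and
\[
\psi_\F(t)=2^{1-t}+\sum_{k\geq2}2^k4^{-kt}.
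\]
This function is continuous and strictly decreasing on $[1,2]$, with $\psi_\F(1)=\frac32$ and $\psi_\F(2)=\frac12+\frac1{56}$. So $\alpha=\sdim(\F)$ lies in $(1,2)$, and $\psi_\F(\alpha)=1$.

\begin{lemma}\label{lem:example}
The attractor $K$ of $\F$ is compact and contains the segment $D$, and $D$ meets every set $\phi_i(K)$.
\end{lemma}

\begin{proof}
If $E\subset Q$ satisfies $E\subset\bigcup_i\phi_i(E)$, then choosing successive preimages in $E$ shows that $E\subset K$. This applies to $E=D$, because $\mathcal P$ covers $[0,1]$. In particular $\phi_i(0,0)\in D\cap\phi_i(K)$ for all $i$.

It also applies to $E=\overline K$, which proves compactness. Indeed, $(\frac12,\frac12)=\sigma(0,0)\in\sigma(\overline K)$. Any other point of $\overline K$ has a neighborhood that meets only finitely many squares $\phi_i(Q)$, so it lies in $\overline{\phi_i(K)}=\phi_i(\overline K)$ for some $i$.
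\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:example}, the hypotheses of Theorem \ref{thm:main} hold with $\gamma(t)=(t,t)$. Call a finite family of disjoint open discs a \emph{packing} if the discs lie in $U$ and have their centers in $K$. Let $P$ be the supremum of $\sum_j\rho_j^\alpha$ over all packings, where the $\rho_j$ are the radii.

Suppose that $f:[0,1]\to K$ is a $\frac1\alpha$-H\"older surjection with constant $H\geq1$. If a disc of a packing has radius $\rho$, then its preimage under $f$ contains an interval of length $(\rho/H)^\alpha$. These preimages are disjoint, so $P\leq H^\alpha<\infty$.

Fix $k\geq2$ and let $B$ be the open disc inscribed in $A_k\times A_k$. It has radius $2^{-k-1}$ and its center is on $D$. It misses $\phi_i(U)$ unless $\phi_i$ is one of the $2^k$ maps that come from $A_k$. Hence $B$, together with the images of any packing under finitely many of the other maps, is again a packing. Taking suprema and using $\psi_\F(\alpha)=1$, we obtain
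\[
P\geq2^{-(k+1)\alpha}+\bigl(1-2^k4^{-k\alpha}\bigr)P .
\]
Since $P$ is finite, this gives $P\geq2^{k(\alpha-1)-\alpha}$ for every $k\geq2$. As $\alpha>1$, that is impossible.
\end{proof}

\end{document}
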